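\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Me}{M_{ext}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\Na}{\nabla}
\newcommand{\Lp}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf{a}}
\newcommand{\sth}{\overline{\nabla}\,\overline{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Spacetime positive mass theorem with corners]{A Short Proof of the Spacetime Positive Mass Theorem with Corners}
\author{Claude}
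\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsang's integral lower bound for the ADM energy-momentum of a three dimensional initial data set with corners along a piecewise smooth surface. The spacetime harmonic function is obtained as a limit of smooth functions which are harmonic near their critical points. The level set method is applied only to smooth metrics which are Euclidean near infinity, and the corner terms appear in the limit through an integration by parts. Neither the smooth positive mass theorem nor its integral formula is assumed.
\end{abstract}

\maketitle

\section{Introduction}

According to the positive mass theorem, the ADM energy and momentum of a complete asymptotically flat initial data set $(M^3,g,k)$ with the dominant energy condition satisfy $E\geq|P|$. For smooth data this goes back to Schoen and Yau (\cite{SY1}, \cite{SY2}) and to Witten (\cite{W}); see also \cite{EHLS}. Stern's level set method (\cite{S}) led to new proofs, by Bray, Kazaras, Khuri and Stern (\cite{BKKS}) when $k\equiv0$ and by Hirsch, Kazaras and Khuri (\cite{HKK}) in general. These proofs bound the mass from below by an integral, and the bound is valid with no energy condition.

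Metrics with corners were treated by Miao (\cite{M}) and by Shi and Tam (\cite{ST}), and with harmonic functions by Hirsch, Miao and Tsang (\cite{HMT}). Tsang (\cite{T}) extended the bound of \cite{HKK} to initial data sets with corners. Our purpose is to give a simpler proof of his main theorem, which we state for an arbitrary asymptotic direction (\cite{T} Theorem 1.1 and Corollary 6.1). The terminology is recalled in Section \ref{Prelim}.

\begin{thm}\label{main}
Let $(M^3,g,k)$ be a complete, orientable, asymptotically flat initial data set with corners along a piecewise smooth surface $\tilde\Sigma$. Thus $g$ is Lipschitz, $g$ and $k$ are smooth up to $\tilde\Sigma$ from either side, and $k$ may jump. Let $\mathcal{E}$ be an end, and let $\Me\supset\mathcal{E}$ be an exterior region whose boundary $\MS$ is a finite (possibly empty) disjoint union of connected weakly trapped surfaces. Suppose that $\MS\cap\tilde\Sigma=\emptyset$ and $H_2(\Me,\MS;\mathbb{Z})=0$, and put $\Sigma=\tilde\Sigma\cap\Me$.

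Then for every unit vector $\va\in\R^3$ there is a spacetime harmonic function $u$ on $\Me$, asymptotic to $\la\va,x\ra$, for which
\begin{equation}\label{LB}
\begin{split}
16\pi\big(E+\la\va,P\ra\big)\geq{}&\int_{\Me\setminus\Sigma}\left(\frac{|\sth u|^2}{|\Na u|}+2\big(\mu|\Na u|+\la J,\Na u\ra\big)\right)\\
&+2\int_\Sigma(H_--H_+)|\Na u|-2\int_\Sigma(\pi_--\pi_+)(\Na u,\nu).
\end{split}
\end{equation}
For a suitable $\va$ the left side is $16\pi(E-|P|)$. Consequently $E\geq|P|$ whenever $\mu\geq|J|$ on $\Me\setminus\Sigma$ and $H_--H_+\geq|\omega_--\omega_+|$ on $\Sigma$, where $\omega_\pm=\pi_\pm(\cdot,\nu)$.
\end{thm}

There are other approaches to the last assertion. Shibuya (\cite{Sh}) and Kazaras, Khuri and Lin (\cite{KKL}) use spinors. Jang and Wood (\cite{JW}) reduce to the smooth theorem by deforming and mollifying the data, when $\Sigma$ is smooth and $\tr_\Sigma k$ does not jump. These arguments need no homological hypothesis, but they rely on the dominant energy condition and do not give \eqref{LB}.

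The proof in \cite{T} applies the level set formula on each smooth piece of $\Me$. This calls for $C^2$ regularity of $u$ along the faces of $\Sigma$, estimates near the edges, Sard's theorem for Sobolev functions, and a boundary formula involving the geodesic curvature of the curves in which the level sets meet $\Sigma$. It also uses the differentiable dependence of $u$ on its boundary values, and it imports from \cite{HKK} and \cite{BKKS} the selection of those values, the bulk formula, and a computation on large coordinate cylinders. We avoid these steps as follows.

\begin{enumerate}
\item We smooth $g$, and we switch off the nonlinear term in $\Lp u+(\tr_gk)|\Na u|=0$ where $|\Na u|$ is small. The solutions are then smooth, and harmonic near their critical points. The classical forms of Sard's theorem and Kato's inequality suffice.
\item The boundary constants are built into the fixed point map, so a single application of the Leray--Schauder theorem produces both the solution and the constants.
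\item We cut the metric and the function off to their Euclidean models. The level sets become planes near infinity, and $E$ is read off from the scalar curvature in the cut-off region.
\item Since \eqref{LB} carries no energy condition, the smoothing need not preserve one, and plain convolution will do. The corner terms come from the divergence theorem after passing to the limit. No level set is ever intersected with $\Sigma$.
\end{enumerate}

\begin{rem}
Several ingredients are borrowed, although we prove them in the form we need. The identity \eqref{pointwise} is Stern's, in the version for general functions given in \cite{BHKKZ}. Reading off the mass from an interpolation with the model geometry also appears in \cite{BHKKZ}. The boundary condition (A2) below, its use in controlling the level sets, and the barrier $r^{1-2q}$ are from \cite{HKK}. Lemma \ref{Rlimit} rests on the divergence form of the scalar curvature, as used by Bartnik (\cite{B}) and by Lee and LeFloch (\cite{LL}). Smoothing a corner goes back to \cite{M}, and limits of level set inequalities along smooth approximations of a rough metric are used in \cite{MY}. We do not revisit the rigidity statements and applications in \cite{T}.
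\end{rem}

Section \ref{Prelim} fixes the setting and treats integration across the corners. The function $u$ and its approximations are constructed in Section \ref{Coordinates}. Section \ref{Topology} concerns their level sets, and Section \ref{Formula} the integral formula. Theorem \ref{main} is proved in Section \ref{Proof}. The only results on elliptic equations that we quote are standard theorems from \cite{GT}.

\section{Preliminaries}\label{Prelim}

\subsection{Initial data sets with corners}
Write $K=\tr_gk$ and $\pi=k-Kg$, and let $R$ be the scalar curvature of $g$. Away from the corners, set
$$2\mu=R+K^2-|k|^2,\qquad J=\dv\pi .$$
Asymptotic flatness means that $\mu$ and $J$ are integrable and that the complement of a compact set consists of finitely many ends, each with coordinates in $\R^3$ minus a ball in which
$$g-\delta=O^2(r^{-q}),\qquad k=O^1(r^{-1-q}),\qquad q>\tfrac12 .$$
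Here $r=|x|$, and $f=O^m(r^{s})$ stands for $|\p^if|\leq Cr^{s-i}$, $0\leq i\leq m$. Decreasing $q$, we take $q<1$. With $S_\rho=\{r=\rho\}\subset\mathcal{E}$, and with the Euclidean normal and measure,
$$16\pi E=\lim_{\rho\to\infty}\int_{S_\rho}(\p_ag_{ab}-\p_bg_{aa})\nu^b,\qquad 8\pi P_a=\lim_{\rho\to\infty}\int_{S_\rho}\pi_{ab}\nu^b .$$

The corner $\Sigma$ is compact. It consists of finitely many smooth faces of finite area, edges of finite length, and vertices. We use only that $g$ is Lipschitz, that $k$ is bounded, and that both are smooth off $\Sigma$ and up to either side of each open face. Note that $|k|^2$, and hence $R$, is integrable on $\Me\setminus\Sigma$.

On a face, the unit normal $\nu$ points from the side labelled $-$ to the side labelled $+$. Reversing $\nu$ and exchanging the labels leaves \eqref{LB} unchanged, so the choice of $\nu$ is immaterial. On $\MS$ and on $S_\rho$, the normal $\nu$ points towards the infinity of $\mathcal{E}$. Mean curvatures are tangential divergences of $\nu$. A component $\MS_i$ of $\MS$ is weakly trapped if there is a sign $\epsilon_i\in\{1,-1\}$ such that
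\begin{equation}\label{trapped}
H+\epsilon_i\tr_{\MS}k\leq0\quad\text{on }\MS_i .
\end{equation}

The hypothesis $H_2(\Me,\MS;\mathbb{Z})=0$ implies that a closed oriented surface in the interior of $\Me$ has intersection number zero with every loop and every proper line in the interior. Applied to $S_\rho$, this shows that $\mathcal{E}$ is the only end of $\Me$. We write $M_\rho$ for the compact region bounded by $\MS$ and $S_\rho$.

Fix $p>3$. A function $u\in W^{2,p}_{loc}\subset C^1$ is \emph{spacetime harmonic} if its spacetime Hessian $\sth u=\Na^2u+|\Na u|k$ is trace free, that is,
$$\Lp u+K|\Na u|=0 .$$
The Hessian $\Na^2u$ vanishes almost everywhere on $\{\Na u=0\}$ (\cite{GT} Lemma 7.7). Quotients by $|\Na u|$ are defined to be zero on this set.

\subsection{Integration across the corners}
Fix a compact neighbourhood $U$ of $\Sigma$ disjoint from $\MS$. The radius $\rho$ is always so large that $U$ lies in the interior of $M_\rho$.

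\begin{lma}\label{GG}
Let $Z$ be a bounded vector field on $M_\rho$ which is locally $W^{1,p}$ off $\Sigma$ and up to either side of each open face. If $\dv Z$ is integrable on $M_\rho\setminus\Sigma$, then
$$\int_{M_\rho\setminus\Sigma}\dv Z=\int_{S_\rho}\la Z,\nu\ra-\int_{\MS}\la Z,\nu\ra+\int_\Sigma\la Z_--Z_+,\nu\ra .$$
\end{lma}

\begin{proof}
If $Z$ vanishes near the edges and vertices, this is the divergence theorem. In general, multiply $Z$ by a Lipschitz function $0\leq\eta\leq1$ which is $0$ within distance $\eps$ of the edges and vertices, is $1$ beyond distance $2\eps$, and has $|\Na\eta|\leq1/\eps$. The support of $\Na\eta$ has volume $O(\eps^2)$, so $\int\la Z,\Na\eta\ra=O(\eps)$. Let $\eps\to0$.
\end{proof}

By convolution in finitely many charts and a partition of unity, choose smooth metrics $g_j$ and smooth functions $K_j$ on $\Me$ such that
\begin{itemize}
\item $g_j=g$ and $K_j=K$ outside $U$;
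\item the $g_j$ are uniformly Lipschitz and the $K_j$ are uniformly bounded;
\item $g_j\to g$ in $W^{1,p}$, hence uniformly, and $K_j\to K$ in $L^p$.
\end{itemize}

\begin{lma}\label{Rlimit}
If $\phi_j$ is bounded in $W^{1,p}(M_\rho)$ and $\phi_j\to\phi$ uniformly, then
$$\int_{M_\rho}R_{g_j}\phi_j\,dV_{g_j}\longrightarrow\int_{M_\rho\setminus\Sigma}R\phi+2\int_\Sigma(H_--H_+)\phi .$$
\end{lma}

\begin{proof}
The claim is clear for functions supported outside $U$. By a partition of unity, we may therefore assume that the $\phi_j$ are supported in a fixed compact subset of an interior chart. In coordinates, the scalar curvature of any metric has the form
\begin{equation}\label{Rdiv}
R=\dv V+F,\qquad V^c=g^{cd}g^{ab}(\p_ag_{bd}-\p_dg_{ab}),
\end{equation}
where $F$ is a quadratic form in $\p g$ with coefficients depending smoothly on $g$. The corresponding quantities for $g_j$ satisfy $V_j\to V$ in $L^2$ and $F_j\to F$ in $L^1$, while $d\phi_j\to d\phi$ weakly in $L^2$. Hence
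$$\int R_{g_j}\phi_j\,dV_{g_j}=\int\big(F_j\phi_j-d\phi_j(V_j)\big)dV_{g_j}\longrightarrow\int\big(F\phi-d\phi(V)\big).$$
By Lemma \ref{GG} with $Z=\phi V$, the limit equals $\int_{M_\rho\setminus\Sigma}R\phi+\int_\Sigma\phi\la V_+-V_-,\nu\ra$.

Since $g$ is continuous, its tangential derivatives do not jump across a face. Thus $(\p_cg_{ab})_+-(\p_cg_{ab})_-=\nu_c\gamma_{ab}$ for a symmetric $\gamma$, and
$$\la V_+-V_-,\nu\ra=\gamma(\nu,\nu)-\tr_g\gamma=-\tr_\Sigma\gamma .$$
For tangent fields $X,X'$ on the face, the formula for the Christoffel symbols shows that the second fundamental form $-\la\Na_XX',\nu\ra$ jumps by $\frac12\gamma(X,X')$. So $H_+-H_-=\frac12\tr_\Sigma\gamma$, and $\la V_+-V_-,\nu\ra=2(H_--H_+)$.
\end{proof}

\section{Spacetime harmonic coordinates}\label{Coordinates}

\subsection{Admissible functions}
We work with the following class of functions.

\begin{defn}
A smooth function $u$ on $M_\rho$ or $\Me$ is \emph{admissible} for a smooth metric if
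\begin{enumerate}
\item[(A1)] $\Lp u=0$ in a neighbourhood of the critical set of $u$;
\item[(A2)] on each $\MS_i$, $u$ is constant and $\min_{\MS_i}\epsilon_i\p_\nu u=0$.
\end{enumerate}
\end{defn}

The maximum principle holds for these functions. We allow a parameter $\lambda$, which is needed only in the proof of Proposition \ref{exist}.

\begin{lma}\label{MP}
Let $\Omega\subset\Me$ be a compact connected region bounded by a nonempty closed surface $\Gamma$ and some of the $\MS_i$. Let $u$ be smooth on $\Omega$ and satisfy \textup{(A1)}, and let $\lambda\geq0$. Suppose that on each of these $\MS_i$ we have $u=c_i$, a constant, and $\p_\nu u=\lambda c_i$ at some point. Then $\max_\Omega|u|=\max_\Gamma|u|$.
\end{lma}

\begin{proof}
By (A1), the vector field $W=\Lp u\,\Na u/|\Na u|^2$ is smooth, and $\Lp u=\la W,\Na u\ra$. So the strong maximum principle and Hopf's lemma apply (\cite{GT} Theorem 3.5 and Lemma 3.4). Suppose the claim fails. After a change of sign, $u$ is nonconstant and has a positive maximum which is not attained on $\Gamma$. This maximum must be one of the $c_i$. It is then attained at every point of $\MS_i$, so $\p_\nu u<0$ on all of $\MS_i$. This contradicts $\lambda c_i\geq0$.
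\end{proof}

\subsection{Existence}
Put $\ell=\la\va,x\ra$ on $\mathcal{E}$. We first correct $\ell$ to an approximate solution. Let $\Phi$ be a smooth function on $\R^3$ which vanishes near the origin and equals $\Lp\ell+K=O^1(r^{-1-q})$ for large $r$. Define
$$h(x)=\frac1{4\pi}\int_{\R^3}\Big(\frac1{|x-y|}-\frac1{|y|}\Big)\Phi(y)\,dy .$$
As $0<q<1$, the integral converges, and scaling gives $|h|\leq Cr^{1-q}$. Moreover $h$ is smooth with $\Lp_\delta h=-\Phi$, so $h=O^2(r^{1-q})$ by the scaled Schauder estimate. Thus $v=\ell+h$ satisfies, for large $r$,
\begin{equation}\label{v}
|\Na v|=1+O(r^{-q}),\qquad\Lp v+K=(\Lp-\Lp_\delta)h=O(r^{-1-2q}).
\end{equation}

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Set
$$f_j(s)=s\big(1-\zeta(js)\big).$$
These functions are uniformly Lipschitz, and $0\leq f_j(s)\leq s$. They vanish for $s\leq1/j$ and equal $s$ for $s\geq2/j$. In particular $|f_j(s)-1|\leq2|s-1|$ when $j\geq4$. From now on $j$ is large, and derivatives and norms of $u_j$ are taken with respect to $g_j$.

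\begin{prop}\label{exist}
There is a function $u_j$ on $M_{3j}$, admissible for $g_j$, such that
\begin{equation}\label{PDE}
\Lp u_j+K_jf_j(|\Na u_j|)=0\ \text{ in }M_{3j},\qquad u_j=v\ \text{ on }S_{3j}.
\end{equation}
\end{prop}

\begin{proof}
We use the metric $g_j$. For $w\in C^1(M_{3j})$, let $Tw\in W^{2,p}(M_{3j})$ solve the linear Dirichlet problem
$$\Lp(Tw)=-K_jf_j(|\Na w|),\qquad Tw|_{S_{3j}}=v,\qquad Tw|_{\MS_i}=\epsilon_i\min_{\MS_i}\epsilon_i(w+\p_\nu w).$$
By the $W^{2,p}$ theory (\cite{GT} Chapter 9), $T$ is a continuous compact map of $C^1(M_{3j})$ to itself. By the Leray--Schauder theorem (\cite{GT} Theorem 11.3), it has a fixed point provided the solutions of $w=\sigma Tw$, $0<\sigma\leq1$, are bounded in $C^1$.

Such a solution satisfies $\Lp w=-\sigma K_jf_j(|\Na w|)$, and it is equal to a constant $c_i$ on $\MS_i$. Since $f_j(|\xi|)$ is smooth in $\xi$, elliptic regularity shows that $w$ is smooth. It is harmonic where $|\Na w|<1/j$, so (A1) holds. The boundary condition on $\MS_i$ reads
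\begin{equation}\label{Robin}
\epsilon_i\min_{\MS_i}\epsilon_i\p_\nu w=(\sigma^{-1}-1)c_i .
\end{equation}
Lemma \ref{MP} with $\lambda=\sigma^{-1}-1$ gives $|w|\leq\max_{S_{3j}}|v|$. Also $\Lp w=\la W,\Na w\ra$ with $|W|\leq|K_j|$. The interior and boundary $W^{2,p}$ estimates (\cite{GT} Theorems 9.11 and 9.13) therefore bound $w$ in $W^{2,p}\subset C^1$, independently of $\sigma$.

Let $u_j$ be a fixed point. For $\sigma=1$, condition \eqref{Robin} is (A2).
\end{proof}

\subsection{Estimates and convergence}
Constants are now independent of $j$.

\begin{prop}\label{est}
The $u_j$ are bounded in $W^{2,p}(M_\rho)$ for each $\rho$, and there is $r_0$ such that
\begin{equation}\label{decay}
u_j-\ell=O^2(r^{1-q})\quad\text{on }\{2r_0\leq r\leq2j\},\text{ uniformly in }j.
\end{equation}
A subsequence converges in $C^1_{loc}$, and weakly in $W^{2,p}_{loc}$, to a spacetime harmonic function $u$ on $\Me$. It satisfies $u-\ell=O^2(r^{1-q})$, and $\Na u=\epsilon_i|\Na u|\nu$ on $\MS_i$.
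\end{prop}

\begin{proof}
Let $w=u_j-v$. For large $r$, \eqref{v} and \eqref{PDE} give
$$|\Lp w|\leq|K|\,\big|f_j(|\Na u_j|)-1\big|+|\Lp v+K|\leq2|K||\Na w|+C_0r^{-1-2q}.$$
The function $\psi=r^{1-2q}$ satisfies
$$\Lp\psi+2|K||\Na\psi|=-(2q-1)(2-2q)\,r^{-1-2q}+O(r^{-1-3q}).$$
So we can fix $r_0$ and $A_0>0$ such that, for $r\geq r_0$ and $A\geq A_0$,
$$A\big(\Lp\psi+2|K||\Na\psi|\big)<-C_0r^{-1-2q}.$$
Then $\pm w-A\psi$ has no maximum in $\{r_0<r<3j\}$. Indeed, at such a point we would have $|\Na w|=A|\Na\psi|$ and $\pm\Lp w\leq A\Lp\psi$, contrary to the inequalities above. Put $m=\max_{S_{r_0}}|w|$ and take $A=A_0+m/\psi(r_0)$. Since $w=0$ on $S_{3j}$, we get
$$|w|\leq A_0\psi+m\,(r/r_0)^{1-2q}\quad\text{on }\{r_0\leq r\leq3j\}.$$
Combining this with Lemma \ref{MP} on $M_{2r_0}$,
$$m\leq C+\max_{S_{r_0}}|u_j|\leq C+\max_{S_{2r_0}}|u_j|\leq C'+2^{1-2q}m .$$
As $2^{1-2q}<1$, the number $m$ is bounded. Hence $|u_j-\ell|\leq Cr^{1-q}$ for $r\geq r_0$, and $|u_j|\leq C$ on $M_{2r_0}$ by Lemma \ref{MP}.

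In local coordinates, \eqref{PDE} is a linear equation $g_j^{ab}\p_a\p_bu_j+W_j^a\p_au_j=0$, with $g_j$ uniformly Lipschitz and $W_j$ uniformly bounded. Since $u_j$ is constant on each $\MS_i$, the $W^{2,p}$ estimates give the bound on $M_\rho$.

For \eqref{decay}, let $2r_0\leq\rho\leq2j$. The function $z(y)=\rho^{q-1}(u_j-\ell)(\rho y)$ is uniformly bounded on $\{\frac12<|y|<\frac32\}$. In the metric $g_{ab}(\rho y)\,dy^ady^b$ it solves
$$\Lp z=-\rho^{1+q}\big(\Lp\ell+Kf_j(|\Na u_j|)\big)(\rho y),\qquad\text{where }(\p u_j)(\rho y)=\va+\rho^{-q}\p z(y).$$
The functions $\rho^{1+q}(\Lp\ell)(\rho y)$ and $\rho^{1+q}K(\rho y)$ are bounded in $C^1$. Thus $|\Lp z|\leq C(1+|\p z|)$, and the interior $W^{2,p}$ estimate bounds $z$ in $C^{1,\alpha}$ on a smaller annulus, where $\alpha=1-3/p$. As the $f_j$ are uniformly Lipschitz, $\Lp z$ is bounded in $C^{0,\alpha}$ there. The Schauder estimate (\cite{GT} Corollary 6.3) then bounds $\p z$ and $\p^2z$ on $\{|y|=1\}$, which is \eqref{decay}.

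A diagonal subsequence converges as stated. Along it, the Hessians of $u_j$ with respect to $g_j$ converge to $\Na^2u$ weakly in $L^p_{loc}$, and $K_jf_j(|\Na u_j|)\to K|\Na u|$ in $L^p_{loc}$. So $u$ is spacetime harmonic, and in particular $C^2$ off $\Sigma$. The remaining assertions follow from \eqref{decay} and (A2).
\end{proof}

\section{Topology of regular level sets}\label{Topology}

In this section and in Proposition \ref{IF}, $g$ denotes any \emph{smooth} metric on $\Me$, and $u$ any admissible function for it, such that
\begin{equation}\label{flat}
g=\delta\quad\text{and}\quad u=\ell\quad\text{outside a compact set.}
\end{equation}
Write $\Lambda_t=\{u=t\}$, and let $\kappa$ be the Gauss curvature of the level sets.

\begin{lma}\label{top}
If $t$ is a regular value of $u$, then $\int_{\Lambda_t}\kappa\leq0$.
\end{lma}

\begin{proof}
By (A2), $u$ has a critical point on each $\MS_i$, so $\Lambda_t$ does not meet $\MS$. Suppose $\Lambda_t$ has a compact component $\Gamma$. This is a closed oriented surface with zero intersection number with every loop, so it separates $\Me$. There is only one end, so one side of $\Gamma$ is a compact region $\Omega$. Lemma \ref{MP}, applied to $u-t$ with $\lambda=0$, gives $u\equiv t$ on $\Omega$. This is impossible because $\Na u\neq0$ on $\Gamma$.

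For large $\rho$, the part of $\Lambda_t$ outside $M_\rho$ is a flat plane with a round disc removed. Since there are no compact components, $\Lambda_t\cap M_\rho$ is connected. Its boundary is a circle of total geodesic curvature $2\pi$, so the Gauss--Bonnet theorem gives
\[\int_{\Lambda_t}\kappa=2\pi\big(\chi(\Lambda_t\cap M_\rho)-1\big)\leq0 .\qedhere\]
\end{proof}

\section{Integral formula}\label{Formula}

The formula we need is purely Riemannian. For a metric $g$ and a function $u$, put
$$Q(g,u)=\frac{|\Na^2u|^2-(\Lp u)^2}{|\Na u|}+R|\Na u| .$$

\begin{prop}\label{IF}
If $g$ is smooth, $u$ is admissible and \eqref{flat} holds, then
$$\int_{\Me}Q(g,u)\leq2\int_{\MS}H|\Na u| .$$
\end{prop}

\begin{proof}
On $G=\{\Na u\neq0\}$, set
$$N=\frac{\Na u}{|\Na u|},\qquad B=\Na^2u,\qquad\beta=B(N,N),\qquad Y=\Na|\Na u|-(\Lp u)N .$$
The second fundamental form of a level set is the restriction of $B/|\Na u|$. Bochner's formula, the product rule and the Gauss equation give, in turn,
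\begin{align*}
|\Na u|\,\Lp|\Na u|&=|B|^2-|BN|^2+\Ric(\Na u,\Na u)+\la\Na u,\Na\Lp u\ra,\\
|\Na u|\dv\big((\Lp u)N\big)&=\la\Na u,\Na\Lp u\ra+\Lp u\,(\Lp u-\beta),\\
2\Ric(\Na u,\Na u)&=(R-2\kappa)|\Na u|^2+(\Lp u-\beta)^2-\big(|B|^2-2|BN|^2+\beta^2\big).
\end{align*}
Subtracting the second line from the first and substituting the third,
\begin{equation}\label{pointwise}
Q=2\dv Y+2\kappa|\Na u|\quad\text{on }G.
\end{equation}

By (A1), $(\Lp u)N$ extends to a smooth vector field which vanishes near the critical set. Let
$$\varphi_\eps=\sqrt{|\Na u|^2+\eps},\qquad Y_\eps=\Na\varphi_\eps-(\Lp u)N .$$
The $Y_\eps$ are smooth, and they vanish outside a fixed compact set by \eqref{flat}. Bochner's formula and $|\Na\varphi_\eps|\leq|B|$ give
$$\Lp\varphi_\eps\geq\varphi_\eps^{-1}\big(\Ric(\Na u,\Na u)+\la\Na u,\Na\Lp u\ra\big).$$
Thus $\dv Y_\eps$ is bounded below uniformly in $\eps$. It is nonnegative off $G$, and it converges to $\dv Y$ on $G$. On $\MS$ we have $\Na u=(\p_\nu u)\nu$ and $\Lp u=B(\nu,\nu)+H\p_\nu u$, so
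$$\la Y_\eps,\nu\ra=\frac{\p_\nu u\,(\Lp u-H\p_\nu u)}{\varphi_\eps}-\la(\Lp u)N,\nu\ra\longrightarrow-H|\Na u|$$
boundedly as $\eps\to0$. By Fatou's lemma and the divergence theorem,
\begin{equation}\label{Fatou}
\int_G\dv Y\leq\liminf_{\eps\to0}\int_{\Me}\dv Y_\eps=\int_{\MS}H|\Na u| .
\end{equation}

Both $\dv Y$ and $Q$ are bounded below on $G$ and vanish outside a compact set, so the coarea formula applies to each of them. By Sard's theorem almost every $t$ is a regular value. Therefore \eqref{pointwise} and Lemma \ref{top} give
$$\int_{\Me}Q=\int_\R\int_{\Lambda_t}\frac{Q}{|\Na u|}\,dt\leq\int_\R\int_{\Lambda_t}\frac{2\dv Y}{|\Na u|}\,dt=2\int_G\dv Y .$$
Together with \eqref{Fatou}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof}

We return to the given data $(g,k)$, and let $u_j\to u$ be the subsequence from Proposition \ref{est}.

\subsection{The energy}
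Let $(\hat g_j,\hat u_j)$ equal $(g_j,u_j)$ on $M_j$, and for $r\geq j$ put
$$\hat g_j=\delta+\zeta(r/j)(g-\delta),\qquad\hat u_j=\ell+\zeta(r/j)(u_j-\ell).$$
This pair is smooth and equals $(\delta,\ell)$ for $r\geq2j$. On the annulus $\mathcal{A}_j=\{j\leq r\leq2j\}$, \eqref{decay} gives $\hat g_j-\delta=O^2(r^{-q})$ and $\hat u_j-\ell=O^2(r^{1-q})$, uniformly in $j$. In particular $\hat u_j$ has no critical point with $r\geq j$, so it is admissible for $\hat g_j$.

On $\mathcal{A}_j$ the Hessian terms in $Q$ are $O(j^{-2-2q})$, and $|\Na\hat u_j|=1+O(j^{-q})$. By \eqref{Rdiv},
$$Q(\hat g_j,\hat u_j)\,dV_{\hat g_j}=\Big(\p_b\big(\p_a(\hat g_j)_{ab}-\p_b(\hat g_j)_{aa}\big)+O(j^{-2-2q})\Big)dx .$$
The Euclidean divergence theorem and $q>\frac12$ now yield
$$\int_{\mathcal{A}_j}Q(\hat g_j,\hat u_j)\,dV_{\hat g_j}=-\int_{S_j}(\p_ag_{ab}-\p_bg_{aa})\nu^b+O(j^{1-2q})=-16\pi E+o(1).$$
Apply Proposition \ref{IF} to $(\hat g_j,\hat u_j)$, and use $|\Lp u_j|\leq|K_j||\Na u_j|$ on $M_j$. We obtain
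\begin{equation}\label{Ej}
\int_{M_j}\left(\frac{|\Na^2u_j|^2}{|\Na u_j|}+(R_{g_j}-K_j^2)|\Na u_j|\right)dV_{g_j}-2\int_{\MS}H|\Na u_j|\leq16\pi E+o(1).
\end{equation}

We let $j\to\infty$ term by term. Fix $\rho$ and $\eta>0$. For large $j$ we have $|\Na u_j|\leq|\Na u|+\eta$ on $M_\rho$. The Hessians converge weakly in $L^2(M_\rho)$ and the metrics converge uniformly, so
$$\liminf_{j\to\infty}\int_{M_j}\frac{|\Na^2u_j|^2}{|\Na u_j|}\,dV_{g_j}\geq\int_{M_\rho}\frac{|\Na^2u|^2}{|\Na u|+\eta}.$$
We may then send $\eta\to0$ and $\rho\to\infty$ by monotone convergence.

For the second term, consider first $M_{2r_0}$. There $\phi_j=|\Na u_j|$ is bounded in $W^{1,p}$ and converges uniformly to $|\Na u|$, so Lemma \ref{Rlimit} applies; also $K_j^2\to K^2$ in $L^1$. Outside $M_{2r_0}$ we have $R_{g_j}-K_j^2=R-K^2\in L^1$, and $|\Na u_j|\leq C$ by \eqref{decay}, so dominated convergence applies. Finally $|\Na u_j|\to|\Na u|$ uniformly on $\MS$. Hence \eqref{Ej} gives
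\begin{equation}\label{E}
\begin{split}
16\pi E\geq{}&\int_{\Me\setminus\Sigma}\left(\frac{|\Na^2u|^2}{|\Na u|}+(R-K^2)|\Na u|\right)\\
&+2\int_\Sigma(H_--H_+)|\Na u|-2\int_{\MS}H|\Na u| .
\end{split}
\end{equation}

\subsection{The momentum}
Let $Z$ be the vector field dual to $\pi(\Na u,\cdot)$. Off $\Sigma$ its divergence is $\la J,\Na u\ra+\la\pi,\Na^2u\ra$. This is integrable, because $J\in L^1$, $u\in W^{2,p}_{loc}$ and $\la\pi,\Na^2u\ra=O(r^{-2-2q})$. The flux of $Z$ through $S_\rho$ tends to $8\pi\la\va,P\ra$, since $\Na u=\va+O(r^{-q})$ and $q>\frac12$. On $\MS_i$,
$$\la Z,\nu\ra=\epsilon_i|\Na u|\,\pi(\nu,\nu)=-\epsilon_i(\tr_{\MS}k)|\Na u| .$$
Letting $\rho\to\infty$ in Lemma \ref{GG}, we find
\begin{equation}\label{P}
\begin{split}
16\pi\la\va,P\ra={}&2\int_{\Me\setminus\Sigma}\big(\la J,\Na u\ra+\la\pi,\Na^2u\ra\big)\\
&-2\int_\Sigma(\pi_--\pi_+)(\Na u,\nu)-2\sum_i\int_{\MS_i}\epsilon_i(\tr_{\MS}k)|\Na u| .
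\end{split}
\end{equation}

\subsection{Conclusion}
Since $u$ is spacetime harmonic, $\la\pi,\Na^2u\ra=\la k,\Na^2u\ra+K^2|\Na u|$. Completing the square, we have almost everywhere
$$\frac{|\Na^2u|^2}{|\Na u|}+(R-K^2)|\Na u|+2\la\pi,\Na^2u\ra=\frac{|\sth u|^2}{|\Na u|}+2\mu|\Na u| .$$
The sum of \eqref{E} and \eqref{P} is therefore \eqref{LB}, with the additional term
$$-2\sum_i\int_{\MS_i}\big(H+\epsilon_i\tr_{\MS}k\big)|\Na u|$$
on the right side. This term is nonnegative by \eqref{trapped}, so \eqref{LB} holds.

Finally, take $\va=-P/|P|$, or any unit vector if $P=0$. The left side of \eqref{LB} becomes $16\pi(E-|P|)$. On the right side,
$$\la J,\Na u\ra\geq-|J||\Na u|,\qquad(\pi_--\pi_+)(\Na u,\nu)\leq|\omega_--\omega_+||\Na u| .$$
Thus $\mu\geq|J|$ and $H_--H_+\geq|\omega_--\omega_+|$ imply $E\geq|P|$. \qed

\end{document}
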